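\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hs}{\mathbb{H}_\sharp}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\kpar}{{k_\parallel}}
\newcommand{\Hed}{H^\lambda_{\rm edge}}
\newcommand{\HTB}{H^{\rm TB}_\sharp}
\newcommand{\cg}{c_{\rm gap}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strong binding at a zigzag edge]{A short proof of resolvent convergence and edge states for sharply terminated graphene-like structures}
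\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Schr\"odinger operator in the plane with identical wells of depth $\lambda^2$ at the sites of a honeycomb cut along a zigzag line. Fefferman and Weinstein proved that, after centering and scaling, its resolvent converges in norm to that of a tight-binding operator as $\lambda\to\infty$, and that it has a band of edge states. We give a short, self-contained proof of both theorems, with exponentially small errors. Positivity reduces all the error terms to row sums, one partition of unity gives the energy estimate, and an a priori inequality replaces the Lyapunov--Schmidt reduction. Neither resolvent kernel bounds nor a lower bound on the hopping coefficient are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An electron in a crystal of deep potential wells is commonly described by a tight-binding model, in which it hops between neighboring atoms. For graphene this description goes back to Wallace \cite{Wallace}. When the honeycomb is cut along a zigzag line, the discrete model acquires \emph{edge states}: zero energy modes which extend along the cut and decay away from it \cite{Nakada}.

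Fefferman and Weinstein \cite{FW} derived this picture from the continuum Schr\"odinger equation. Their proof builds on the analysis of the bulk in \cite{FLW}, and its central step is the construction and pointwise estimation of a resolvent kernel.

\emph{We prove the two main theorems of \cite{FW} by a short argument, which starts from the atomic eigenvalue equation and otherwise uses only textbook facts.}

\subsection{Mathematical setup}\label{setup}

Let $\fv_1=(\sqrt3/2,1/2)$ and $\fv_2=(0,1)$, and set\footnote{In \cite{FW} the two coordinates of $v_B$ are printed in the opposite order. The order used here is the one that produces a honeycomb.} $v_A=0$ and $v_B=\be=(\fv_1+\fv_2)/3$. The honeycomb $\HH$ consists of the points
\[
v_I+n\fv_1+m\fv_2,\qquad I=A,B,\quad n,m\in\Z .
\]
Its zigzag truncation $\Hs$ consists of those with $n\in\N_0=\{0,1,2,\dots\}$. Let $R$ be the rotation by $\pi/3$. Two distinct sites either are nearest neighbors, at distance $a=|\be|=1/\sqrt3$, and differ by one of the six vectors $R^j\be$, or are at distance at least $1$.

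The atomic well $V_0$ is a measurable function on $\R^2$ such that
\begin{itemize}
\item[(PW$_1$)] $-1\le V_0\le0$;
\item[(PW$_2$)] $\supp V_0\subset B_{r_0}(0)$, with $r_0<a/\sqrt6$ (see Remark \ref{radius});
\item[(PW$_3$)] $V_0(Rx)=V_0(x)$; equivalently, $V_0$ is even and invariant under rotation by $2\pi/3$.
\end{itemize}
Let $E_0^\lambda$ be the ground state energy of $-\Delta+\lambda^2V_0$, and $p_0^\lambda>0$ the normalized ground state. It is unique \cite[Section XIII.12]{RS}, hence $R$-invariant. As in \cite{FW}, we assume that there are constants $c_{\rm gs},\cg>0$ such that, for large $\lambda$,
\begin{itemize}
\item[(GS)] $E_0^\lambda\le-c_{\rm gs}\lambda^2$;
\item[(EG)] $\langle\phi,(-\Delta+\lambda^2V_0-E_0^\lambda)\phi\rangle\ge\cg\|\phi\|^2$ for all $\phi\in H^2(\R^2)$ orthogonal to $p_0^\lambda$.
\end{itemize}
The edge Hamiltonian and the hopping coefficient are
\begin{align*}
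\Hed&=-\Delta+\lambda^2V_\sharp,\qquad V_\sharp(x)=\sum_{v\in\Hs}V_0(x-v),\\
\rho_\lambda&=\int_{\R^2}p_0^\lambda(y)\,\lambda^2|V_0(y)|\,p_0^\lambda(y-\be)\,dy\ >\ 0 .
\end{align*}

Let $\Sigma=\R^2/\Z\fv_2$. For $\kpar\in[0,2\pi]$, let $L^2_\kpar$ be the Hilbert space of functions with $F(x+\fv_2)=e^{i\kpar}F(x)$ and $\|F\|^2=\int_\Sigma|F|^2<\infty$. We regard $\Hed$ as a self-adjoint operator in $L^2_\kpar$, with domain $\mathcal D=\{F\in L^2_\kpar:\Delta F\in L^2_\kpar\}$. Its eigenfunctions are the edge states of parallel quasi-momentum $\kpar$. They will be approximated by combinations of the periodized orbitals
\[
P^\lambda_{I,\kpar}[n](x)=\sum_{m\in\Z}e^{im\kpar}\,p_0^\lambda(x-v_I-n\fv_1-m\fv_2),\qquad I=A,B,\quad n\ge0 .
\]
For large $\lambda$ each $F\in L^2_\kpar$ can be written uniquely as
\begin{equation}\label{split}
F=\sum_{I,n}\alpha_n^I\,P^\lambda_{I,\kpar}[n]+F_\perp ,
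\end{equation}
with $\alpha\in l^2(\N_0;\C^2)$ and $F_\perp$ orthogonal to all the orbitals; see Section \ref{orbitals}. We put $J_\kpar F=\alpha$.

Finally, let $\zeta=\zeta(\kpar)=1+e^{i\kpar}$. The tight-binding edge Hamiltonian acts in $l^2(\N_0;\C^2)$ by
\begin{equation}\label{HTB}
\big[\HTB(\kpar)\alpha\big]_n=-\begin{pmatrix}\alpha^B_{n-1}+\bar\zeta\,\alpha_n^B\\[2pt] \alpha^A_{n+1}+\zeta\,\alpha^A_n\end{pmatrix},\qquad n\ge0,\quad\alpha^B_{-1}=0 .
\end{equation}

\subsection{Main results}\label{results}

In both theorems we assume (PW$_1$)--(PW$_3$), (GS) and (EG).

\begin{theorem}[Scaled resolvent convergence]\label{res-conv}
For each $L\ge1$ there are $\lambda_\star,C_\star,c>0$ with the following property. Let $\lambda>\lambda_\star$ and $\kpar\in[0,2\pi]$, and let $z\in\C$ satisfy
\begin{equation}\label{zset}
|z|\le L,\qquad\dist\big(z,\sigma(\HTB(\kpar))\big)\ge1/L .
\end{equation}
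Then $z$ is in the resolvent set of $\rho_\lambda^{-1}(\Hed-E_0^\lambda)$, and in the operator norm of $L^2_\kpar$,
\[
\Big\|\big(\rho_\lambda^{-1}(\Hed-E_0^\lambda)-z\big)^{-1}-J_\kpar^*\big(\HTB(\kpar)-z\big)^{-1}J_\kpar\Big\|\le C_\star e^{-c\lambda}.
\]
\end{theorem}

Every compact subset of the resolvent set of $\HTB(\kpar)$ satisfies \eqref{zset} for some $L$. For the second theorem, note that $|\zeta(\kpar)|<1$ exactly when $2\pi/3<\kpar<4\pi/3$.

\begin{theorem}[Zigzag edge states]\label{edge}
Let $\mathscr I$ be a compact subinterval of $(2\pi/3,4\pi/3)$, and let $\delta=\min_{\mathscr I}(1-|\zeta|)>0$. There are $\lambda_\star,C_\star,c>0$ such that the following hold for all $\lambda>\lambda_\star$ and $\kpar\in\mathscr I$.
\begin{enumerate}
\item The $L^2_\kpar$ spectrum of $\Hed$ within distance $\rho_\lambda\delta/2$ of $E_0^\lambda$ consists of one simple eigenvalue
\[
E^\lambda(\kpar)=E_0^\lambda+\rho_\lambda\,\Omega^\lambda(\kpar),\qquad|\Omega^\lambda(\kpar)|\le C_\star e^{-c\lambda}.
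\]
\item There is a corresponding eigenfunction $\Psi^\lambda_\kpar$ with
\[
\Big\|\Psi^\lambda_\kpar-\sqrt{1-|\zeta|^2}\,\sum_{n\ge0}(-\zeta)^nP^\lambda_{A,\kpar}[n]\Big\|_{L^2_\kpar}\le C_\star e^{-c\lambda}.
\]
The coefficients in this sum form the normalized zero energy eigenvector of $\HTB(\kpar)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Conventions]
These are Theorems 1.1 and 1.2 of \cite{FW}, except that $V_0$ need not be smooth and $\kpar=\pi$ is allowed in Theorem \ref{edge}. The sign in \eqref{HTB} is the one adopted in \cite[Sections 8 and 9]{FW}. There $J_\kpar$ has a second component, $F_\perp$, on which the discrete resolvent is taken to be zero; this gives the same operator.

To pass to periodic functions, multiply by $e^{-i\kpar\mathfrak K_2\cdot x/2\pi}$, where $\mathfrak K_2=2\pi(-1/\sqrt3,1)$. This unitary map onto $L^2(\Sigma)$ turns $\Hed$ into $-(\nabla+i\frac{\kpar}{2\pi}\mathfrak K_2)^2+\lambda^2V_\sharp$. It turns $P^\lambda_{I,\kpar}[n]$ into the periodic orbitals of \cite{FW}, up to a constant phase when $I=B$. That phase conjugates \eqref{HTB} by a diagonal unitary and does not affect Theorem \ref{edge}.
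\end{remark}

\begin{remark}[Size of the support]\label{radius}
The hypothesis in \cite{FW} is $r_0<r_{\rm cr}$, where $r_{\rm cr}$ is a constant from \cite{FLW} satisfying $0.33a\le r_{\rm cr}<0.5a$. Our proof supplies the explicit constant $a/\sqrt6=0.408\ldots a$. Nothing depends on how the two constants compare. Beyond $r_0<a/2$, we use (PW$_2$) only to prove
\begin{equation}\label{dom}
p_0^\lambda(y-\be)\le Ce^{-c\lambda}\,p_0^\lambda(y),\qquad y\in\supp V_0 .
\end{equation}
Both theorems therefore hold for every $r_0<a/2$ for which \eqref{dom} is valid, and \eqref{dom} is one of the bounds that the condition $r_0<r_{\rm cr}$ is imposed to guarantee \cite[Lemma 15.6]{FLW}. For radial wells we verify \eqref{dom} for all $r_0<a/2$; see Remark \ref{mirror}.
\end{remark}

\subsection{Relation to previous work}\label{previous}

Reduction to the span of the single-well states is classical in semiclassical analysis \cite{HS,Carlsson,DS}. We take the present framework and the orbitals from \cite{FLW,FW}. The idea of comparing values of the ground state by means of the Bessel kernel, rotational symmetry and plane geometry comes from \cite[Section 15]{FLW}. Inserting the Bessel representation into the hopping integral is also a familiar step; see for example \cite[Lemma 2.6]{FKSW}.

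The closest earlier simplification is due to Shapiro and Weinstein \cite{SW}. They showed that energy estimates, together with the Gram matrix of the orbitals and the Schur test, can replace kernel bounds in the proof of resolvent convergence. We follow them in this. Their theorem concerns radial wells in a strong magnetic field. They point out that the method also applies without the field, given the decay estimates and two-sided hopping bounds of \cite{FLW}. They do not construct edge states. See also \cite{Cazalis} for a Feshbach--Schur treatment of periodic structures with widely separated wells.

The present proof differs from those of \cite{FW,SW} as follows.
\begin{enumerate}
\item The hopping integral, as a function of the displacement, is the potential of a positive rotation-invariant density, as is $p_0^\lambda$. One comparison argument then controls both. Errors come out directly as multiples of $\rho_\lambda$, so no lower bound on $\rho_\lambda$ is required.
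\item A single matrix with nonnegative entries accounts for all three-center integrals, at both first and second order. Its row sums are estimated in one line, \eqref{rowsum}.
\item The energy estimate is reached through a sequence of localization lemmas in \cite{FLW,SW}; see also \cite[Section 6]{FSW}. Here it follows from one use of the IMS formula \cite[Section 3.1]{CFKS}, with a cutoff that makes the localization error $O(\lambda^{-2})$.
\item We do not orthonormalize the orbitals, invert the Hamiltonian on their complement, or solve a nonlinear eigenvalue problem. Theorem \ref{res-conv} is an a priori estimate, and Theorem \ref{edge} follows from it by contour integration. That last step is standard; it is used for domain wall edge states in \cite{Drouot}.
\end{enumerate}

\subsection{Outline of the paper}

Section \ref{TB} treats the discrete model, and Section \ref{atom} the single atom. Section \ref{orbitals} computes the Hamiltonian on the orbital subspace, and Section \ref{energy} bounds it from below on the complement. Theorems \ref{res-conv} and \ref{edge} are proved in Sections \ref{resolvent} and \ref{existence}.

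\subsection{Notation}

Throughout, $\lambda$ is large. The positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, may change from line to line and never depend on $\lambda$, $\kpar$ or a lattice site. Integrals without a stated domain are over $\R^2$. Inner products are linear in the second argument. We abbreviate
\begin{gather*}
p=p_0^\lambda,\qquad\rho=\rho_\lambda,\qquad\kappa=|E_0^\lambda|^{1/2},\qquad W=\lambda^2|V_0|,\\
p_v=p(\cdot-v),\qquad W_v=W(\cdot-v),\qquad T=\HTB(\kpar),\\
H=\Hed-E_0^\lambda=-\Delta+\kappa^2-\sum_{v\in\Hs}W_v .
\end{gather*}
By (GS), $\kappa\ge c\lambda$. The $W_v$ have disjoint supports, since $r_0<a/2$.

\section{The tight-binding model}\label{TB}

We identify $\alpha\in l^2=l^2(\N_0;\C^2)$ with the function on $\Hs$ given by
\begin{equation}\label{extend}
\alpha_v=e^{im\kpar}\alpha_n^I\qquad\text{for }v=v_I+n\fv_1+m\fv_2 .
\end{equation}
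Thus $\|\alpha\|^2=\sum_{v\in\HH_0}|\alpha_v|^2$, where $\HH_0$ is the set of sites of $\Hs$ with $m=0$. The neighbors of $v_A$ in $\HH$ are $v_B$, $v_B-\fv_1$ and $v_B-\fv_2$. Hence \eqref{HTB} says that
\begin{equation}\label{adj}
(T\alpha)_v=-\sum_{w\in\Hs,\ |w-v|=a}\alpha_w .
\end{equation}

\begin{lemma}\label{TBspec}
If $|\zeta|<1$, the only point of $\sigma(T)$ with $|z|<1-|\zeta|$ is $0$. It is a simple eigenvalue, with normalized eigenvector
\[
\psi^{\rm TB}_n=\sqrt{1-|\zeta|^2}\ \big((-\zeta)^n,0\big)^\top,\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
Define $D$ on $l^2(\N_0)$ by $(D\beta)_n=\beta_{n+1}+\zeta\beta_n$. Then
\[
T=-\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad T^2=D^*D\oplus DD^* .
\]
Since $D^*-\bar\zeta$ is an isometry, $DD^*\ge(1-|\zeta|)^2$. The operators $D^*D$ and $DD^*$ have the same nonzero spectrum, so $\sigma(T)$ has no point with $0<|z|<1-|\zeta|$. Finally $\ker D^*=\{0\}$, and $\ker D$ is spanned by $((-\zeta)^n)_{n\ge0}$.
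\end{proof}

\section{The atomic ground state and the hopping coefficient}\label{atom}

Put $q=Wp$. This function is nonnegative, $R$-invariant and supported in $B_{r_0}(0)$. The eigenvalue equation is $(-\Delta+\kappa^2)p=q$, so
\begin{equation}\label{G}
p=G*q,\qquad G(x)=\frac1{2\pi}K_0(\kappa|x|)=\frac1{2\pi}\int_0^\infty e^{-\kappa|x|\cosh t}\,dt .
\end{equation}
Since $p$ is even, the hopping integral at displacement $d\in\R^2$ has the same form:
\begin{equation}\label{hop}
h(d):=\int q(y)\,p(y-d)\,dy=\big(G*(q*q)\big)(d).
\end{equation}
In particular $h$ is $R$-invariant, $h(R^j\be)=\rho$, and $\int W_vp_vp_w=h(w-v)$.

\begin{lemma}[Decay]\label{decay}
We have $\|e^{\kappa|x|/2}p\|_{L^2(\R^2)}\lesssim e^{\kappa r_0/2}$. Consequently
\[
\int p_vp_w\lesssim e^{-\kappa(|v-w|-2r_0)/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{G}, $\int e^{\kappa|x|/2}G=\kappa^{-2}\int_0^\infty(\cosh t-\frac12)^{-2}dt\lesssim\lambda^{-2}$. Also $\|e^{\kappa|x|/2}q\|_{L^2}\le\lambda^2e^{\kappa r_0/2}$. The first claim follows from Young's inequality, because $e^{\kappa|x|/2}p\le(e^{\kappa|x|/2}G)*(e^{\kappa|x|/2}q)$. For the second, use $|x-v|+|x-w|\ge|v-w|$ and the Cauchy--Schwarz inequality.
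\end{proof}

\begin{lemma}[Comparison]\label{compare}
Suppose $r_0<a/2$. Then
\begin{align}
p(y-d)&\le6\,e^{-\kappa(|d|-\sqrt6\,r_0)}\,p(y)&&\text{if }|y|\le r_0,\ |d|\ge\sqrt6\,r_0,\label{cmp1}\\
h(d)&\le6\,e^{-\kappa(|d|-0.9)}\,\rho&&\text{if }|d|\ge1 .\label{cmp2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu$ be $q$ or $q*q$, and fix $y,y'\in\R^2$. For each $x$, let $x^*$ be a point of the orbit $\{R^jx\}$ with the largest scalar product with $y$, so that $x^*\cdot y\ge\frac{\sqrt3}2|x||y|$. Suppose that, for some $b\ge0$,
\begin{equation}\label{geom}
|y'-x|\ge|y-x^*|+b\qquad\text{for all }x\in\supp\mu .
\end{equation}
Then $G(y'-x)\le e^{-\kappa b}\sum_{j=0}^5G(y-R^jx)$ on $\supp\mu$, by \eqref{G}. Since $\mu\ge0$ is $R$-invariant, integration gives
\[
(G*\mu)(y')\le6\,e^{-\kappa b}\,(G*\mu)(y).
\]
It remains to check \eqref{geom} in the two cases.

For \eqref{cmp1} take $\mu=q$ and $y'=y-d$. The point $-x$ is in the orbit of $x$, so $|y-x|\le|y+x^*|$, and hence $|y'-x|\ge|d|-|y+x^*|$. With $s=|x|\le r_0$ and $t=|y|\le r_0$,
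\begin{align*}
\big(|y+x^*|+|y-x^*|\big)^2&=2(s^2+t^2)+2\sqrt{(s^2+t^2)^2-4(x^*\cdot y)^2}\\
&\le2(s^2+t^2)+2\sqrt{s^4-s^2t^2+t^4}\ \le\ 6r_0^2 .
\end{align*}
So \eqref{geom} holds with $b=|d|-\sqrt6\,r_0$.

For \eqref{cmp2} take $\mu=q*q$, $y=\be$ and $y'=d$. Now $s=|x|\le2r_0<a$, and
\[
|x|+|\be-x^*|\le s+\sqrt{a^2-\sqrt3\,as+s^2}.
\]
The right side is convex in $s$. Its values at $s=0$ and $s=a$ are $a$ and $(1+\sqrt{2-\sqrt3})\,a$, both less than $0.9$. Since $|d-x|\ge|d|-|x|$, \eqref{geom} holds with $b=|d|-0.9$.
\end{proof}

\begin{corollary}\label{sums}
For $v\in\Hs$, with $w$ running over $\Hs$,
\begin{align}
&\sum_{w\ne v}\int p_vp_w\lesssim e^{-c\lambda},&&\rho\lesssim e^{-c\lambda},\label{S1}\\
&\sum_{w\ne v}p_w\lesssim e^{-c\lambda}p_v\quad\text{on }\supp W_v,&&\label{S2}\\
&\sum_{|w-v|\ge1}h(w-v)\lesssim e^{-c\lambda}\rho,&&\sum_{w\ne v}h(w-v)\lesssim\rho .\label{S3}
\end{align}
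\end{corollary}

\begin{proof}
A disc of radius $t$ contains $O(1+t^2)$ sites. Hence, for fixed $b<b'$,
\[
\sum_{|w-v|\ge b'}e^{-\kappa(|w-v|-b)/2}\lesssim e^{-c\lambda}.
\]
Apply this to Lemma \ref{decay}, \eqref{cmp1} and \eqref{cmp2}, with $(b,b')$ equal to $(2r_0,a)$, $(\sqrt6\,r_0,a)$ and $(0.9,1)$ respectively. For the two remaining bounds, note that $\rho\le\lambda^2\int p\,p_\be$ and that $v$ has at most three nearest neighbors.
\end{proof}

\begin{remark}\label{mirror}
If only $r_0<a/2$ is assumed, then still $\sqrt6\,r_0<1$, so \eqref{cmp1} controls the terms of \eqref{S2} with $|w-v|\ge1$. The nearest neighbor terms are controlled by \eqref{dom} and $R$-invariance. No other step uses $r_0<a/\sqrt6$. This justifies Remark \ref{radius}.

Suppose $V_0$ is invariant under the reflection $x\mapsto\tilde x=(-x_1,x_2)$, in coordinates where $\be=(a,0)$. Radial wells are an example. For $|x|,|y|\le r_0<a/2$,
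\[
|y-\be-\tilde x|^2-|y-x|^2=(a-2x_1)(a-2y_1)\ge(a-2r_0)^2 .
\]
Thus $|y-\be-\tilde x|\ge|y-x|+c$. Since $q(\tilde x)=q(x)$, \eqref{G} gives \eqref{dom}.
\end{remark}

\section{The orbital subspace and matrix elements}\label{orbitals}

A real symmetric matrix $M=(M_{vw})_{v,w\in\Hs}$ with $M_{v+\fv_2,w+\fv_2}=M_{vw}$ acts on the functions \eqref{extend}. In the coordinates $(\alpha_v)_{v\in\HH_0}$ it becomes the Hermitian matrix with entries $\sum_me^{im\kpar}M_{v,w+m\fv_2}$. The Schur test therefore gives, for every $\kpar$,
\begin{equation}\label{schur}
\|M\|_{l^2\to l^2}\le\sup_v\sum_{w\in\Hs}|M_{vw}| .
\end{equation}

Call a family of functions $(f_v)_{v\in\Hs}$ \emph{covariant} if $f_{v+\fv_2}(x)=f_v(x-\fv_2)$. For such a family, nonnegative or with $\int_\Sigma\sum_v|f_v|<\infty$, we can unfold the cylinder:
\begin{equation}\label{unfold}
\int_\Sigma\sum_{v\in\Hs}f_v=\sum_{v\in\HH_0}\int_{\R^2}f_v .
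\end{equation}

\begin{lemma}\label{synth}
Let $(f_v)$ be covariant and nonnegative, and suppose that $s=\sup_v\sum_w\int f_vf_w$ is finite. Then $\Phi_f\alpha=\sum_{v\in\Hs}\alpha_vf_v$ converges in $L^2_{\rm loc}$ and defines an operator $\Phi_f:l^2\to L^2_\kpar$ with
\[
\|\Phi_f\|^2\le s,\qquad(\Phi_f^*F)_v=\int f_vF .
\]
For two such families, $\Phi_f^*\Phi_g$ is given by the matrix $\big(\int f_vg_w\big)$.
\end{lemma}

\begin{proof}
By \eqref{unfold}, and \eqref{schur} with $\kpar=0$,
\[
\int_\Sigma\Big(\sum_v|\alpha_v|f_v\Big)^2=\sum_{v\in\HH_0}\sum_{w\in\Hs}|\alpha_v||\alpha_w|\int f_vf_w\le s\|\alpha\|^2 .
\]
This proves convergence and the norm bound. Applying \eqref{unfold} to $\bar\alpha_vf_vF$ gives the adjoint. Taking $F=\Phi_g\beta$ gives the last claim.
\end{proof}

By \eqref{S1} the lemma applies to $(p_v)$. We write $\Phi=\Phi_p$, so that
\[
\Phi\alpha=\sum_{v\in\Hs}\alpha_vp_v=\sum_{I,n}\alpha_n^I\,P^\lambda_{I,\kpar}[n].
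\]

\begin{proposition}[Matrix elements]\label{elements}
The operator $\Phi$ maps $l^2$ into $\mathcal D$, and
\[
\|\Phi^*\Phi-1\|\lesssim e^{-c\lambda},\quad\ \|H\Phi\|^2\lesssim e^{-c\lambda}\rho,\quad\ \|\Phi^*H\Phi-\rho\,T\|\lesssim e^{-c\lambda}\rho .
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{S1} and \eqref{schur}. For the other two, introduce the symmetric matrix
\[
N_{vw}=\sum_{u\ne v,w}\int W_u\,p_v\,p_w\ \ge\ 0 .
\]
By \eqref{S2} and \eqref{S3},
\begin{equation}\label{rowsum}
\sum_wN_{vw}=\sum_{u\ne v}\int W_u\,p_v\sum_{w\ne u}p_w\lesssim e^{-c\lambda}\sum_{u\ne v}h(v-u)\lesssim e^{-c\lambda}\rho .
\end{equation}
The atomic equation gives $Hp_w=-g_w$ on $\R^2$, where $g_w=\sum_{u\ne w}W_up_w\ge0$. The $W_u$ have disjoint supports and are at most $\lambda^2$, so
\[
\int g_vg_w\le\lambda^2N_{vw},\qquad\int p_vg_w=N_{vw}+\mathbf 1_{v\ne w}\,h(w-v).
\]
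By the first relation and \eqref{rowsum}, Lemma \ref{synth} applies to $(g_v)$ and gives $\|\Phi_g\|^2\lesssim e^{-c\lambda}\rho$. Termwise differentiation gives $H\Phi\alpha=-\Phi_g\alpha$ in the sense of distributions. Hence $\Phi\alpha\in\mathcal D$, and the second bound holds.

By the second relation and \eqref{adj}, $\Phi^*H\Phi-\rho\,T$ is given by the matrix
\[
-N_{vw}-\mathbf 1_{|w-v|\ge1}\,h(w-v).
\]
The third bound now follows from \eqref{rowsum}, \eqref{S3} and \eqref{schur}.
\end{proof}

In particular $\Phi^*\Phi$ is invertible. This proves \eqref{split}, with
\begin{equation}\label{J}
J_\kpar=(\Phi^*\Phi)^{-1}\Phi^*=\Phi^*+O(e^{-c\lambda}).
\end{equation}

\section{The energy estimate}\label{energy}

A fixed partition of unity produces a localization error of order one, which could exceed $\cg$. We choose the partition so that the term $\kappa^2$ in $H$ absorbs nearly all of this error.

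\begin{proposition}[Energy estimate]\label{coercive}
If $\psi\in\mathcal D$ and $\Phi^*\psi=0$, then
\[
\langle\psi,H\psi\rangle\ge\tfrac12\cg\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Fix $r_1\in(r_0,a/2)$ and define the Lipschitz functions
\[
\tau(x)=\min\Big\{1,\ \frac{(\dist(x,\Hs)-r_1)_+}{a/2-r_1}\Big\},\qquad\theta=\frac\pi2\,\tau^2 .
\]
Because of the square, $|\nabla\theta|^2\le C\tau^2\le C\sin\theta$. Minimizing a quadratic in $\sin\theta$, we find
\begin{equation}\label{absorb}
\kappa^2\sin^2\theta-|\nabla\theta|^2\ge\cg\sin^2\theta-C\lambda^{-2}.
\end{equation}
Write $\cos\theta=\sum_v\chi_v$, where $\chi_v$ is the part living in the disc $B_{a/2}(v)$. These discs are disjoint, and $\chi_v=1$ on $B_{r_1}(v)\supset\supp W_v$. The IMS identity
\[
|\nabla\psi|^2=|\nabla(\psi\cos\theta)|^2+|\nabla(\psi\sin\theta)|^2-|\nabla\theta|^2|\psi|^2
\]
and \eqref{unfold} give
\begin{align*}
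\langle\psi,H\psi\rangle\ge{}&\sum_{v\in\HH_0}\int\Big(|\nabla(\chi_v\psi)|^2+(\kappa^2-W_v)|\chi_v\psi|^2\Big)\\
&+\int_\Sigma\big(\kappa^2\sin^2\theta-|\nabla\theta|^2\big)|\psi|^2 .
\end{align*}
By (EG), which extends to $H^1(\R^2)$ by density, the term with index $v$ is at least $\cg\big(\int|\chi_v\psi|^2-|\int p_v\chi_v\psi|^2\big)$. Together with \eqref{absorb}, this yields
\begin{equation}\label{almost}
\langle\psi,H\psi\rangle\ge(\cg-C\lambda^{-2})\|\psi\|^2-\cg\sum_{v\in\HH_0}\Big|\int p_v\chi_v\psi\Big|^2 .
\end{equation}
Let $f_v=(1-\chi_v)p_v$. Since $\int p_v\psi=0$, the last sum equals $\|\Phi_f^*\psi\|^2$. By Lemmas \ref{synth} and \ref{decay} and by \eqref{S1},
\[
\|\Phi_f\|^2\le\int_{|x|\ge r_1}p^2+\sup_v\sum_{w\ne v}\int p_vp_w\lesssim e^{-\kappa(r_1-r_0)}+e^{-c\lambda}.
\]
The proposition follows from \eqref{almost} for large $\lambda$.
\end{proof}

\section{Resolvent convergence; proof of Theorem \ref{res-conv}}\label{resolvent}

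By \eqref{S1} and Proposition \ref{elements}, there is $\eps=Ce^{-c\lambda}$ such that
\begin{equation}\label{four}
\rho\le\eps,\quad\|\Phi^*\Phi-1\|\le\eps,\quad\|H\Phi\|\le\sqrt{\eps\rho},\quad\|\rho^{-1}\Phi^*H\Phi-T\|\le\eps .
\end{equation}
Let $z$ satisfy \eqref{zset}; constants may now depend on $L$. Take any $u\in\mathcal D$ and put $f=(\rho^{-1}H-z)u$. Decompose $u=\Phi\alpha+u_\perp$ as in \eqref{split}, so that $u_\perp\in\mathcal D$ and $\Phi^*u_\perp=0$.

First pair the equation with $u_\perp$:
\[
\langle u_\perp,Hu_\perp\rangle-\rho z\|u_\perp\|^2=\rho\langle u_\perp,f\rangle-\langle u_\perp,H\Phi\alpha\rangle .
\]
For large $\lambda$ we have $\rho|z|\le\cg/4$. Proposition \ref{coercive} and \eqref{four} then give
\begin{equation}\label{perp}
\|u_\perp\|\lesssim\rho\|f\|+\sqrt{\eps\rho}\,\|\alpha\|\le\sqrt{\eps\rho}\,\big(\|f\|+\|\alpha\|\big).
\end{equation}

Next apply $\Phi^*$ to the equation:
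\[
\Phi^*f=\big(\rho^{-1}\Phi^*H\Phi-z\,\Phi^*\Phi\big)\alpha+\rho^{-1}(H\Phi)^*u_\perp .
\]
In the last term, the factors $\sqrt{\eps\rho}$ from \eqref{four} and \eqref{perp} together cancel $\rho^{-1}$. Hence $\|\Phi^*f-(T-z)\alpha\|\lesssim\eps(\|f\|+\|\alpha\|)$. Since $\|(T-z)^{-1}\|\le L$,
\[
\|\alpha-(T-z)^{-1}\Phi^*f\|\lesssim\eps\big(\|f\|+\|\alpha\|\big).
\]
For large $\lambda$ this implies $\|\alpha\|\lesssim\|f\|$. Combining it with \eqref{perp}, we obtain
\[
\|u-\Phi(T-z)^{-1}\Phi^*f\|\lesssim\eps\|f\| .
\]
In particular $\|u\|\lesssim\|(\rho^{-1}H-z)u\|$ for all $u\in\mathcal D$. As $H$ is self-adjoint, $z$ lies in the resolvent set of $\rho^{-1}H$, and
\begin{equation}\label{final}
\big\|(\rho^{-1}H-z)^{-1}-\Phi(T-z)^{-1}\Phi^*\big\|\lesssim e^{-c\lambda}.
\end{equation}
By \eqref{J} we may replace $\Phi^*$ by $J_\kpar$ and $\Phi$ by $J_\kpar^*$. This proves Theorem \ref{res-conv}.\qed

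\begin{remark}[Other terminations]
The shape of the edge played no role in this proof. Omitting the periodization gives the same estimate in $L^2(\R^2)$ for any set of sites $\Gamma\subset\HH$, with $-T$ the adjacency operator on $l^2(\Gamma)$.
\end{remark}

\section{Zigzag edge states; proof of Theorem \ref{edge}}\label{existence}

Let $\kpar\in\mathscr I$ and $S=\rho^{-1}H$. By Lemma \ref{TBspec}, the circle $|z|=\delta/2$ satisfies \eqref{zset} with $L=2/\delta$. It therefore lies in the resolvent set of $S$. Let $\Pi$ be the spectral projection of $S$ for the interval $[-\delta/2,\delta/2]$. Integrating counterclockwise over the circle,
\[
\Pi=-\frac1{2\pi i}\oint(S-z)^{-1}dz,\qquad S\Pi=-\frac1{2\pi i}\oint z\,(S-z)^{-1}dz .
\]
By Lemma \ref{TBspec}, the same two integrals for $T$ equal $\langle\psi^{\rm TB},\cdot\,\rangle\psi^{\rm TB}$ and $0$. Put $\varphi=\Phi\psi^{\rm TB}$, so that $\|\varphi\|^2=1+O(e^{-c\lambda})$. Integrating \eqref{final} gives
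\[
\big\|\Pi-\langle\varphi,\cdot\,\rangle\varphi\big\|\lesssim e^{-c\lambda},\qquad\|S\Pi\|\lesssim e^{-c\lambda}.
\]

By the first bound, the range of $\Pi$ contains no unit vector orthogonal to $\varphi$, so it has dimension at most one. The same bound gives
\[
\Psi^\lambda_\kpar:=\Pi\varphi=\varphi+O(e^{-c\lambda})\ne0 .
\]
Thus $\Pi$ has rank one. The spectrum of $S$ in $[-\delta/2,\delta/2]$ is a single simple eigenvalue $\Omega^\lambda(\kpar)$, with eigenfunction $\Psi^\lambda_\kpar$. By the second bound, $|\Omega^\lambda(\kpar)|=\|S\Pi\|\lesssim e^{-c\lambda}$. Since $\Hed=E_0^\lambda+\rho S$ and
\[
\varphi=\sqrt{1-|\zeta|^2}\,\sum_{n\ge0}(-\zeta)^nP^\lambda_{A,\kpar}[n],
\]
both parts of Theorem \ref{edge} follow, uniformly in $\kpar\in\mathscr I$.\qed

\end{document}
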